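# The Polyhedral Invariant Problem for Linear Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Polyhedral Invariant Problem*, also known as Monniaux's problem, asks whether a program has an inductive invariant, made of convex polyhedra, that separates its initial states from its error states. No bound is placed on the number of inequalities.

Our main result is that the problem is decidable, in every dimension, for unguarded affine loops with semialgebraic initial and error sets. It remains decidable when a loop chooses among several commuting updates, and when such loops are joined acyclically by arbitrary linear constraints. Reachability is undecidable for this class of programs. The procedure replaces the iteration count by real placeholder variables, eliminates these, and applies a Helly-type compactness argument. We also show that guards on loops cannot be allowed: the problem is undecidable for one deterministic linear loop with a linear guard and polyhedral initial and error sets.

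## 1 Introduction

Suppose we are given an affine map $\varphi:\mathbb R^d\to\mathbb R^d$, a set $S$ of initial states, and a set $F$ of error states. We ask whether there is a convex polyhedron $I$ with
$$S\subseteq I,\qquad \varphi(I)\subseteq I,\qquad I\cap F=\emptyset .$$
Such an $I$ certifies that the loop $x:=\varphi(x)$ never leads from $S$ to $F$. For a general program one seeks a polyhedron at each control location, and we call the resulting question the *Polyhedral Invariant Problem*. Static analysers have searched heuristically for these certificates since the work of Cousot and Halbwachs [9]. If the number of inequalities is fixed, the search reduces to real arithmetic [8]. The difficulty is to know when to stop increasing that number.

Earlier work can be arranged by the kind of invariant sought. For *algebraic* invariants, the strongest one is computable for every unguarded affine program [12]. *Semialgebraic* and o-minimal invariants have been studied for one loop started at one point [1]. For *finite unions of polyhedra*, Fijalkow et al. [10] proved undecidability for unguarded affine programs, and decidability for one loop with one initial point and one error point.

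For *convex polyhedra*, the known results are negative. Monniaux [16] proved undecidability in the presence of a nonlinear guard and asked about linear programs. He recently proved undecidability for those as well, using programs that simulate counter machines [17]. This leaves the case of linear loops. We know of no earlier decision procedure for it, even with one unguarded loop, one initial point and one error point.

In this paper we settle the case of a linear loop, both without and with a guard.

* The problem is **decidable** for an unguarded affine loop and semialgebraic $S$ and $F$, in every dimension. More generally, it is decidable for every program whose only cycles are unguarded affine self-loops, provided that the self-loops at each location commute (Theorem 13).
* The problem is **undecidable** for the loop $\textbf{while } b=0 \textbf{ do } (a,b):=(0,a)$, where $a,b$ are vectors and $S,F$ are rational polyhedra (Theorem 14).

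Neither result mirrors the status of reachability. For one unguarded loop, reachability of a polyhedron runs into open problems of Diophantine approximation in dimension four [7]. The recently announced procedures for the Skolem Problem and for positivity of simple recurrences [3] do not cover those instances, and we do not use them. For commuting loops reachability is undecidable: take the updates $x_j:=x_j+1$, let $S=\{0\}$, and let $F$ be the zero set of a polynomial [14]. For the guarded loop above, on the other hand, reachability is trivial.

One step of our decision procedure resembles the method that Almagor, Ouaknine, and Worrell [2] devised for the Semialgebraic Orbit Problem in dimension three. There, the integer exponent in $A^n$ obstructs quantifier elimination. They replace the coefficients that depend on $n$ by real placeholder variables, eliminate quantifiers, and then restore $n$ by separating a dominant term from a remainder. We use placeholders and dominant terms to analyse the orbit of an *inequality* under the loop. In [2] the dominant term oscillates, and Baker's theorem is needed to bound it. Here a classical theorem of Berstel [5] rules out such oscillation, and as a result the placeholders describe exactly which inequalities can eventually be certified.

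Three further difficulties arise: (i) the set of certifiable inequalities is not semialgebraic, so we must approximate it in a way that detects every failure at a finite stage; (ii) each error point may be removable by some inequality although no finite set of inequalities removes them all; and (iii) for several loops, the output of one analysis is the input of the next, so the approximations must compose.

Section 3.1 expresses the case of one loop in terms of a cone of inequalities. Section 3.2 approximates this cone, and Section 3.3 uses the approximations to certify that no invariant exists. Section 4 treats general programs, and Section 5 treats guards. The link between invariant polyhedral cones and nonnegative matrices comes from positive realisation theory [4]. The overall plan of two semi-decision procedures, one of which relies on separation, also appears in work on linear control systems [11].

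## 2 Mathematical Tools

### 2.1 Cones and polyhedra

All vector spaces are real and finite-dimensional. A *polyhedron* is the solution set of finitely many non-strict affine inequalities with real coefficients. It may be empty or unbounded. A *cone* is a set that contains $0$ and is closed under addition and multiplication by nonnegative scalars. It need not be topologically closed. A cone is a polyhedron iff it is finitely generated, and we then call it *polyhedral*. Polyhedral cones are closed under finite sums, finite intersections, and linear images and preimages [18].

We use two standard facts.

* **Separation.** Let $G\ne\emptyset$ be convex and closed under positive scaling, and let $f\notin G$. Then some nonzero linear form $y$ satisfies $y\ge0$ on $G$ and $y(f)\le0$. If $G$ is a polyhedral cone, we can take $y(f)<0$.
* **Farkas' Lemma.** If the polyhedron $\{h_1\ge0,\dots,h_r\ge0\}$ is nonempty, then the affine functions that are nonnegative on it form the cone generated by $1,h_1,\dots,h_r$.

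### 2.2 First-order theory of the reals

Semialgebraic sets are given by first-order formulas over $(\mathbb R,+,\times,<)$ with real algebraic constants.

**Theorem 1** (Tarski [21]). *Quantifiers can be effectively eliminated from such formulas. In particular, the truth of a sentence is decidable, and one can compute a point with algebraic coordinates in any nonempty semialgebraic set.*

### 2.3 Linear recurrence sequences

A real *linear recurrence sequence* (LRS) has the form $u_n=a^\top B^nc$, for a square matrix $B$ and vectors $a,c$. For large $n$ it can be written uniquely as $\sum_j p_j(n)\lambda_j^n$, with distinct nonzero $\lambda_j\in\mathbb C$ and nonzero polynomials $p_j$. The $\lambda_j$ of largest modulus are its *dominant roots*. The sequence is *$\mathbb R_+$-rational* if $a$, $B$, $c$ can be chosen with nonnegative entries.

**Theorem 2** (Berstel [5], Soittola [20]; see [6, Chapter 8]).

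1. *Every dominant root of an $\mathbb R_+$-rational sequence is a positive real number times a root of unity.*
2. *An LRS with nonnegative terms is $\mathbb R_+$-rational if it is eventually zero or has exactly one dominant root (of any multiplicity).*

## 3 Approximable Cones of Inequalities

We first develop the machinery for one loop, in a form that can be iterated.

### 3.1 Analysis of a Single Loop

Let $V$ be the space of affine functions $\mathbb R^d\to\mathbb R$, and let $D=d+1$ be its dimension. We identify $f\in V$ with the inequality $f\ge0$. For $X\subseteq\mathbb R^d$, put
$$X^*=\{f\in V: f\ge0\text{ on }X\}.$$
This cone is semialgebraic if $X$ is semialgebraic, and polyhedral if $X$ is a polyhedron.

An affine map $\varphi$ acts linearly on $V$ by $Tf=f\circ\varphi$. If $I$ is a polyhedron with $\varphi(I)\subseteq I$, then $TI^*\subseteq I^*$. Conversely, if $J$ is a polyhedral cone with $TJ\subseteq J$, then
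$$J^\vee=\{x: f(x)\ge0\text{ for all }f\in J\}$$
is a polyhedron that $\varphi$ maps into itself.

For a cone $P\subseteq V$, let $\operatorname{Inv}_T(P)$ be the union of all $T$-invariant polyhedral cones contained in $P$. A sum of two such cones is again one, so $\operatorname{Inv}_T(P)$ is a cone.

Say that a cone $C$ *excludes* $F\subseteq\mathbb R^d$ if there are finitely many $f_1,\dots,f_r\in C$ such that every point of $F$ makes some $f_i$ negative. Then the loop has an invariant separating $S$ from $F$ iff $\operatorname{Inv}_T(S^*)$ excludes $F$.

**Example 3.** Let $\varphi(x_1,x_2)=(x_1/2,x_2/4)$ and $S=\{(1,1)\}$. The results below show that $\operatorname{Inv}_T(S^*)$ consists of all inequalities satisfied by the points $(2^{-n},4^{-n})$. This cone has infinitely many facets and is not semialgebraic. Every point of $F=\{x_2<x_1^2\}$ violates one of its inequalities. Yet it does not exclude $F$, since every point of the orbit would be a vertex of the separating polyhedron.

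We therefore work with approximations of the following kind.

**Definition 4.** A decreasing sequence of cones $P_0\supseteq P_1\supseteq\cdots$ *approximates* a cone $P$ if every $P_N$ contains $P$, and every convex set $Q$ that meets all the $P_N$ also meets $P$. The cone $P$ is *approximable* if it is approximated by a computable sequence of semialgebraic cones. Such a sequence serves as its representation.

The set $Q$ need not be closed or bounded, so this is stronger than $P=\bigcap_NP_N$. Replacing $Q$ by its positive multiples, we may always assume that $Q$ is closed under positive scaling. A semialgebraic cone is approximated by a constant sequence.

The central step of the paper is the next lemma.

**Lemma 5.** *Let $T:V\to V$ be linear with rational entries. If $P$ is approximable, then so is $\operatorname{Inv}_T(P)$, effectively.*

### 3.2 Approximating the Invariant Cone

This subsection proves Lemma 5. We begin with two facts about approximation. For a cone $K\subseteq V\times V$, write $K[P]=\{f:(g,f)\in K\text{ for some }g\in P\}$. Linear preimages of $P$ are of this form.

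**Lemma 6.** *Suppose that $(P_N)$ approximates $P$ and $(P'_N)$ approximates $P'$. Then $(P_N\cap P'_N)$ approximates $P\cap P'$, and $(K[P_N])$ approximates $K[P]$.*

*Proof.* Let $Q$ be convex and meet every $P_N\cap P'_N$. For each $M$, the convex set $Q\cap P'_M$ meets every $P_N$, and so meets $P$. Thus $Q\cap P$ meets every $P'_M$, and so meets $P'$.

For the second claim, $Q$ meets $K[P_N]$ iff the convex set $\{g:(g,f)\in K\text{ for some }f\in Q\}$ meets $P_N$. The same holds for $P$. ∎

The second fact is a Helly-type statement. Its proof adapts the usual compactness argument of semi-infinite linear programming.

**Lemma 7.** *Let $E,C_0,C_1,\dots$ be cones such that each element of $E$ lies in all but finitely many $C_n$. Then the cones $E_N=E\cap C_0\cap\dots\cap C_N$ approximate $E\cap\bigcap_nC_n$.*

*Proof.* Let $Q$ be convex, closed under positive scaling, and meet every $E_N$. The spans of the sets $Q\cap E_N$ decrease, so they equal a fixed space $Z$ for all $N\ge N_0$. Put $G=Q\cap E_{N_0}$ and $G_n=G\cap C_n$. Every finite intersection of the $G_n$ is nonempty and spans $Z$.

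Let $Y$ be the set of linear forms on $Z$ that have norm one and are nonnegative on some $G_n$. We claim that $Y$ is compact. Let $y_j\to y$, with $y_j\ge0$ on $G_{n_j}$. After passing to a subsequence, either $n_j$ is constant or $n_j\to\infty$. In the first case clearly $y\in Y$. In the second, each element of $G$ lies in $G_{n_j}$ for large $j$. Hence $y\ge0$ on $G$, and again $y\in Y$.

Next, $0$ is not in the convex hull of $Y$. Indeed, suppose that $\sum_i\mu_iy_i=0$ is a finite sum with $\mu_i>0$ and $y_i\ge0$ on $G_{n_i}$. Then each $y_i$ vanishes on $\bigcap_iG_{n_i}$, which spans $Z$. This is impossible.

It follows that some $f\in Z$ has $y(f)>0$ for all $y\in Y$. If $f\notin G_n$, separation in $Z$ gives $y\in Y$ with $y(f)\le0$. So $f$ lies in every $G_n$, as required. ∎

Call $T$ *non-degenerate* if every nonzero eigenvalue $\lambda$ for which $\lambda/|\lambda|$ is a root of unity is a positive real number. We distinguish two cases.

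#### 3.2.1 The case where $T$ is non-degenerate

Let $\operatorname{Ev}(P)$ be the set of $f$ such that $T^nf\in\operatorname{Inv}_T(P)$ for some $n$. This is a cone, and each of its elements satisfies $T^nf\in P$ for all large $n$. Moreover,
$$\operatorname{Inv}_T(P)=\operatorname{Ev}(P)\cap\bigcap_{n\ge0}T^{-n}P, \tag{1}$$
where $T^{-n}P$ denotes the preimage. The inclusion from left to right is clear. For the converse, suppose that $T^nf$ lies in an invariant polyhedral cone $J\subseteq P$, and add $f,Tf,\dots,T^{n-1}f$ to the generators of $J$.

Our aim is to describe $\operatorname{Ev}(P)$ without mentioning $n$. Let $r>0$ range over the moduli of the eigenvalues of $T$. Let $\pi_r$ be the spectral projection onto the generalised eigenspace of $r$, which is zero if $r$ is not an eigenvalue. Let $\sigma_r$ be the spectral projection belonging to all other eigenvalues of modulus $r$. These maps have computable real algebraic entries. For $n\ge D$,
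$$T^nf=\sum_r\Big(T^n\sigma_rf+\sum_{j<D}\binom nj r^{\,n-j}(T-r)^j\pi_rf\Big). \tag{2}$$

We arrange the maps occurring here into a list of *stages* $\mathcal L_1,\dots,\mathcal L_k$, each a finite set of linear maps. Going through the moduli $r$ in decreasing order, we list

* first the *oscillating* stage $\{\pm T^j\sigma_r:0\le j<D\}$, and
* then the *principal* stages $\{(T-r)^j\pi_r\}$, one for each $j=D-1,\dots,1,0$, in this order.

**Lemma 8.** *Let $y$ be a linear form on $V$, let $f\in V$, and put $u_n=y(T^nf)$. If $y(Lf)=0$ for every map $L$ in every stage, then $u$ is eventually zero. Otherwise, consider the first stage containing a map $L$ with $y(Lf)\neq0$.*

1. *If this stage is oscillating, then $u$ has a dominant root that is not a positive real number times a root of unity.*
2. *If this stage is principal, then $u$ has exactly one dominant root, and $u_n$ has the sign of $y(Lf)$ for all large $n$.*

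*Proof.* If $y$ vanishes on $T^j\sigma_rf$ for all $j<D$, then it does so for all $j$, by the Cayley–Hamilton theorem. Thus the stages preceding $L$ contribute nothing to $u_n$ in (2). This also proves the first assertion.

Let $r$ be the modulus to which $L$ belongs. In case 1, $y(T^n\sigma_rf)$ is a nonzero exponential polynomial whose roots have modulus $r$ and differ from $r$. These are dominant roots of $u$, and the claim follows from non-degeneracy. In case 2, say $L=(T-r)^j\pi_r$. Then $r$ is the only dominant root, and $u_n\sim\binom njr^{n-j}y(Lf)$. ∎

We now introduce the placeholders. In (2), keep one term and replace the $n$-dependent coefficients of all earlier terms by real variables. That is, let $\operatorname{Lex}(P)$ be the set of $f\in V$ such that, for every $i$ and every $L\in\mathcal L_i$,
$$\exists\,(z_{L'})_{L'}:\qquad Lf+\sum_{L'\in\mathcal L_1\cup\dots\cup\mathcal L_{i-1}}z_{L'}\,L'f\ \in\ P. \tag{3}$$
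Writing $W_i(f)$ for the span of the vectors $L'f$ in this sum, condition (3) reads $Lf\in P+W_i(f)$. If $P$ is semialgebraic, Theorem 1 eliminates the placeholders and computes $\operatorname{Lex}(P)$. The following proposition shows that the abstraction loses nothing.

**Proposition 9.** *For every cone $P$, we have $\operatorname{Ev}(P)=\operatorname{Lex}(P)$.*

*Proof.* Suppose that $T^Nf\in J$, where $J\subseteq P$ is polyhedral and invariant. We show that $f\in\operatorname{Lex}(J)$, which suffices. Otherwise $Lf\notin J+W_i(f)$ for some $i$ and $L\in\mathcal L_i$. This cone is polyhedral, so there is a form $y$ with $y\ge0$ on $J$, $y=0$ on $W_i(f)$, and $y(Lf)<0$.

Let $g_1,\dots,g_s$ generate $J$. Write $Tg_j=\sum_lB_{lj}g_l$ and $T^Nf=\sum_jc_jg_j$ with $B,c\ge0$, and put $a_l=y(g_l)\ge0$. Then $y(T^{N+n}f)=a^\top B^nc$ is $\mathbb R_+$-rational. If stage $i$ is oscillating, Lemma 8 contradicts Theorem 2(1). If it is principal, Lemma 8 says that this nonnegative sequence is eventually negative. Both cases are impossible.

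Conversely, let $f\in\operatorname{Lex}(P)$. Choose values for the placeholders in each of the finitely many conditions (3). The resulting elements of $P$ generate a polyhedral cone $J_0\subseteq P$ with $f\in\operatorname{Lex}(J_0)$. Write $J_0=\{y_1\ge0,\dots,y_s\ge0\}$, and let $y$ be one of these forms.

Suppose that $\mathcal L_i$ is the first stage containing a map $L$ with $y(Lf)\ne0$. Then $y$ vanishes on $W_i(f)$, so $y(Lf)\ge0$ for all $L\in\mathcal L_i$. Oscillating stages are closed under negation, so this stage is principal and $y(Lf)>0$. By Lemma 8, the sequence $y(T^nf)$ is therefore eventually positive with one dominant root. If there is no such stage, it is eventually zero.

Choose $N$ such that all $s$ sequences are nonnegative from index $N$ on. By Theorem 2(2), for each $y$ we have $y(T^{N+n}f)=a^\top B^nc$ with $a,B,c\ge0$. Define
$$J_y=\{g\in V:\ \text{there is }c'\ge0\text{ with }y(T^ng)=a^\top B^nc'\text{ for all }n\ge0\}.$$
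The equations define a linear subspace of pairs $(g,c')$, so $J_y$ is a polyhedral cone. It contains $T^Nf$. It is invariant, because $Bc'$ is a witness for $Tg$. Finally, $y\ge0$ on $J_y$. Hence $\bigcap_yJ_y$ is an invariant polyhedral subcone of $J_0$ containing $T^Nf$. ∎

In particular, $\operatorname{Lex}(P)$ is a cone. Condition (3) multiplies placeholders by $f$, so Lemma 6 does not apply to it directly. We remove these products by passing to a relative interior point.

**Lemma 10.** *If $(P_N)$ approximates $P$, then $(\operatorname{Lex}(P_N))$ approximates $\operatorname{Lex}(P)$.*

*Proof.* Let $Q$ be convex, closed under positive scaling, and meet every $\operatorname{Lex}(P_N)$. For large $N$, the span of $Q\cap\operatorname{Lex}(P_N)$ is a fixed space $Z$. Let $Z_i=\sum_{g\in Z}W_i(g)$, and put
$$U=\{f\in Z:\ Lf\in P+Z_i\text{ for all }i\text{ and all }L\in\mathcal L_i\}.$$
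Define $U_N$ in the same way from $P_N$. The spaces $Z_i$ do not depend on $f$, so $(U_N)$ approximates $U$ by Lemma 6. For large $N$ we have $Q\cap\operatorname{Lex}(P_N)\subseteq U_N$. Hence $Q$ meets $U$.

In fact $Q\cap U$ spans $Z$. Otherwise some form $y$ vanishes on $Q\cap U$ but not on $Z$. One of the convex sets $Q\cap\{y>0\}$ and $Q\cap\{y<0\}$ then meets $U_N$ for infinitely many $N$, and hence for all $N$. It therefore meets $U$, a contradiction.

Take $f$ in the relative interior of $Q\cap U$. We show by induction on $i$ that $Z_i\subseteq P+W_i(f)$. For $i=1$ we have $Z_1=\{0\}$. Assume the claim for $i$, and let $g\in Z$ and $L\in\mathcal L_i$. For large $c$ we have $g+cf\in U$, and so
$$Lg\in P+Z_i-c\,Lf\subseteq P+W_{i+1}(f).$$
Since $Z_{i+1}$ consists of sums of such vectors $Lg$ and elements of $Z_i$, the claim holds for $i+1$.

As $f\in U$, we now have $Lf\in P+Z_i\subseteq P+W_i(f)$ for all $i$ and $L\in\mathcal L_i$. Thus $f\in Q\cap\operatorname{Lex}(P)$. ∎

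We can now prove Lemma 5 for non-degenerate $T$. Let $(P_N)$ be a computable semialgebraic approximation of $P$, and put
$$A_N=\operatorname{Lex}(P_N)\cap\bigcap_{n\le N}T^{-n}P_N .$$
These semialgebraic cones are computable and decreasing. They contain $\operatorname{Inv}_T(P)$, by (1) and Proposition 9.

Suppose that a convex set $Q$ meets all of them, and fix $M$. Then $Q$ meets $\operatorname{Lex}(P_N)\cap\bigcap_{n\le M}T^{-n}P_N$ for every $N$. By Lemmas 6 and 10 and Proposition 9, it meets $\operatorname{Ev}(P)\cap\bigcap_{n\le M}T^{-n}P$. This holds for every $M$. Lemma 7, with $E=\operatorname{Ev}(P)$ and $C_n=T^{-n}P$, together with (1), shows that $Q$ meets $\operatorname{Inv}_T(P)$.

#### 3.2.2 The case where $T$ is degenerate

Compute $m\ge1$ such that $(\lambda/|\lambda|)^m=1$ for every nonzero eigenvalue $\lambda$ for which $\lambda/|\lambda|$ is a root of unity. Then $T^m$ is non-degenerate. The cone $P'=\bigcap_{j<m}T^{-j}P$ is approximable by Lemma 6, and
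$$\operatorname{Inv}_T(P)=\operatorname{Inv}_{T^m}(P').$$
Indeed, a $T$-invariant subcone of $P$ is a $T^m$-invariant subcone of $P'$. Conversely, if $J\subseteq P'$ is polyhedral and $T^m$-invariant, then $J+TJ+\dots+T^{m-1}J$ is a polyhedral $T$-invariant subcone of $P$. The previous case now completes the proof of Lemma 5. ∎

### 3.3 Certifying That No Invariant Exists

Example 3 shows that it is not enough to test the points of $F$ one at a time. We test lexicographic orders instead. Their description below is classical [13].

**Lemma 11.** *Given an approximable cone $\Gamma\subseteq V$ and a semialgebraic set $F\subseteq\mathbb R^d$, it is semi-decidable whether $\Gamma$ fails to exclude $F$.*

*Proof.* For a tuple $\mathbf y=(y_1,\dots,y_D)$ of linear forms on $V$, let $H_{\mathbf y}$ be the cone of all $f$ for which $(y_1(f),\dots,y_D(f))$ is lexicographically nonnegative. Its complement is convex.

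*Step 1: if $\Gamma$ does not exclude $F$, then $\Gamma$ is contained in some $H_{\mathbf y}$ that does not exclude $F$.*

Exclusion involves only finitely many inequalities. So, by Zorn's Lemma, there is a maximal cone $H\supseteq\Gamma$ that does not exclude $F$. Suppose that neither $f$ nor $-f$ lies in $H$. Then both $H+\mathbb R_{\ge0}f$ and $H-\mathbb R_{\ge0}f$ exclude $F$. Thus $H$ excludes both $F\cap\{f\ge0\}$ and $F\cap\{f\le0\}$, and hence excludes $F$. This contradiction shows that $H\cup-H=V$.

If $H\ne V$, choose a nonzero form $y_1$ that is nonnegative on $H$. Whenever $y_1(f)>0$, we have $-f\notin H$ and so $f\in H$. Repeat the argument inside $\ker y_1$, extending each new form to $V$, until the remaining subspace lies in $H$. Padding with zero forms gives $H=H_{\mathbf y}$.

*Step 2: the statement "$H_{\mathbf y}$ excludes $F$" is first-order in $\mathbf y$.*

For $\varepsilon>0$, put
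$$J_{\mathbf y,\varepsilon}=\Big\{f:\ \sum_{j\le i}\varepsilon^jy_j(f)\ge0\text{ for }i=1,\dots,D\Big\}.$$
This is a polyhedral subcone of $H_{\mathbf y}$. Every finite subset of $H_{\mathbf y}$ lies in $J_{\mathbf y,\varepsilon}$ for small $\varepsilon$. Since $J_{\mathbf y,\varepsilon}$ is finitely generated, $H_{\mathbf y}$ excludes $F$ iff
$$\exists\varepsilon>0\ \ \forall x\in F\ \ \exists f\in J_{\mathbf y,\varepsilon}:\ f(x)<0. \tag{4}$$

*Step 3: the procedure.*

Let $(\Gamma_N)$ be the given approximation. For $N=0,1,\dots$, use Theorem 1 to decide whether there is $\mathbf y$ such that $\Gamma_N\subseteq H_{\mathbf y}$ and (4) fails. If so, then $\Gamma\subseteq H_{\mathbf y}$ does not exclude $F$.

Conversely, suppose that $\Gamma$ does not exclude $F$, and take $\mathbf y$ from Step 1. The convex set $V\setminus H_{\mathbf y}$ misses $\Gamma$. By Definition 4 it misses some $\Gamma_N$, so the search succeeds. ∎

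## 4 The Polyhedral Invariant Problem

A *program* has finitely many locations. Each location $q$ has semialgebraic sets $S_q,F_q\subseteq\mathbb R^d$ of initial and error states. There are finitely many *edges* $(p,R,q)$, where $p,q$ are locations and $R\subseteq\mathbb R^d\times\mathbb R^d$ is a rational polyhedron. Edges can thus express linear guards and nondeterministic linear updates. We write $R(X)=\{x':(x,x')\in R\text{ for some }x\in X\}$.

An *invariant* is a family of polyhedra $I=(I_q)$ such that $S_q\subseteq I_q$ for all $q$, and $R(I_p)\subseteq I_q$ for all edges $(p,R,q)$. It is *safe* if $I_q\cap F_q=\emptyset$ for all $q$. The Polyhedral Invariant Problem asks whether a safe invariant exists. Note that invariants are closed under finite locationwise intersection.

An *unguarded loop* is an edge from a location to itself whose label is the graph of an affine map $\mathbb R^d\to\mathbb R^d$. A program is *commutative* if the unguarded loops at each location commute, and the remaining edges form an acyclic graph.

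For a set $\mathcal T$ of linear maps on $V$, let $\operatorname{Inv}_{\mathcal T}(P)$ be the union of the polyhedral subcones of $P$ that are invariant under every map in $\mathcal T$. In particular, $\operatorname{Inv}_\emptyset(P)=P$.

**Lemma 12.** *If $T$ commutes with every map in $\mathcal T$, then $\operatorname{Inv}_{\mathcal T\cup\{T\}}(P)=\operatorname{Inv}_T(\operatorname{Inv}_{\mathcal T}(P))$.*

*Proof.* The inclusion from left to right is immediate. For the converse, let $J\subseteq\operatorname{Inv}_{\mathcal T}(P)$ be a $T$-invariant cone with generators $g_1,\dots,g_s$. Write $Tg_i=\sum_jB_{ij}g_j$ with $B\ge0$. Each $g_i$ lies in a $\mathcal T$-invariant polyhedral subcone of $P$. Let $J'$ be the sum of these cones, and put
$$H=\Big\{(h_1,\dots,h_s)\in(J')^s:\ Th_i=\sum_jB_{ij}h_j\text{ for all }i\Big\}.$$
This polyhedral cone contains $(g_1,\dots,g_s)$. By commutativity, it is preserved when a map in $\mathcal T$ is applied to all coordinates.

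Let $J''$ be the sum of the $s$ coordinate projections of $H$. Then $J''$ is polyhedral and $\mathcal T$-invariant, and $J\subseteq J''\subseteq J'\subseteq P$. The equations defining $H$ show that $J''$ is also $T$-invariant. ∎

**Theorem 13.** *The Polyhedral Invariant Problem is decidable for commutative programs. In positive instances, a safe invariant with real algebraic coefficients can be computed.*

*Proof.* For a location $q$, let $\Gamma_q=\bigcup_II_q^*$, where $I$ ranges over all invariants, safe or not. Since invariants can be intersected, $\Gamma_q$ is a cone. For the same reason, $\Gamma_q$ excludes a set $F$ iff some invariant has $I_q\cap F=\emptyset$, and a safe invariant exists iff $\Gamma_q$ excludes $F_q$ for every $q$.

*Once an approximation of $\Gamma_q$ is available, we can decide whether $\Gamma_q$ excludes a given semialgebraic set $F$.* Run two searches in parallel. The first asks, for $r=1,2,\dots$, whether there is an invariant with $r$ inequalities per location and with $I_q\cap F=\emptyset$. Each such question is a first-order sentence. The second search is that of Lemma 11. Exactly one of the two succeeds.

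It remains to construct the approximations. We do so in topological order of the locations. Fix $q$, and consider an edge $e=(p,R,q)$ with $p\ne q$. The cone $\Gamma_p$ has already been approximated. Let
$$\Pi_e=\bigcup_IR(I_p)^*,$$
where $I$ again ranges over all invariants. Decide whether $\Gamma_p$ excludes the projection of $R$ onto its first component.

* If it does, then $R(I_p)=\emptyset$ for some invariant, and $\Pi_e=V$.
* If it does not, then $R\cap(I_p\times\mathbb R^d)$ is nonempty for every invariant. Write $R=\{h_1\ge0,\dots,h_s\ge0\}$. By Farkas' Lemma, $f\in\Pi_e$ iff there are $g\in\Gamma_p$ and $\mu_1,\dots,\mu_s\ge0$ such that $f(x')=g(x)+\sum_j\mu_jh_j(x,x')$ identically. Thus $\Pi_e=K[\Gamma_p]$ for a computable polyhedral cone $K$.

In both cases $\Pi_e$ is approximable, using Lemma 6 in the second. So is
$$P_q=S_q^*\cap\bigcap_e\Pi_e,$$
where $e$ ranges over the edges entering $q$ from other locations.

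Let $\mathcal T$ be the set of maps on $V$ induced by the unguarded loops at $q$. We claim that $\Gamma_q=\operatorname{Inv}_{\mathcal T}(P_q)$. For every invariant $I$, the cone $I_q^*$ is polyhedral, $\mathcal T$-invariant and contained in $P_q$. This gives one inclusion.

For the other, let $J\subseteq P_q$ be polyhedral and $\mathcal T$-invariant. Intersecting finitely many invariants, we find an invariant $I$ such that every generator of $J$ is nonnegative on $R(I_p)$, for every edge $(p,R,q)$ with $p\neq q$. Replacing $I_q$ by $I_q\cap J^\vee$ then gives another invariant. Hence $J\subseteq\Gamma_q$, proving the claim.

The maps in $\mathcal T$ commute. By Lemma 12 and repeated use of Lemma 5, $\Gamma_q$ is effectively approximable. This completes the decision procedure. In a positive instance, increase $r$ until there is a safe invariant with $r$ inequalities per location, and compute one by Theorem 1. ∎

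## 5 Loops with a Guard

We now show that Theorem 13 fails as soon as one loop has a guard.

**Theorem 14.** *Given $k$ and rational polyhedra $S,F\subseteq\mathbb R^k\times\mathbb R^k$, it is undecidable whether there is a polyhedron $I$ such that $S\subseteq I$, $I\cap F=\emptyset$, and*
$$(a,0)\in I\ \Longrightarrow\ (0,a)\in I\qquad\text{for all }a\in\mathbb R^k. \tag{5}$$
*This holds whether $I$ is allowed real coefficients or only rational ones.*

Condition (5) says that $I$ is inductive for $\textbf{while } b=0 \textbf{ do } (a,b):=(0,a)$. The idea is to let the *inequalities* of $I$ trace the computation of a counter machine, whose halting problem is undecidable [15].

Write $v^+$ for the coordinatewise positive part of a vector $v$. The following is a variant of the simulation of Siegelmann and Sontag [19], and is proved in Appendix A.

**Lemma 15.** *From a counter machine one can compute $M\in\mathbb Q^{m\times m}$ and $\xi_0\in\mathbb Q^m$ such that the sequence $\xi_{t+1}=(M\xi_t)^+$ stays in $[0,1]^m$ and has the following properties. If the machine halts, then $\xi_t=0$ for all large $t$. Otherwise, some coordinate of $\xi_t$ is a $\{0,1\}$-valued sequence that is not eventually periodic.*

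We express this recurrence by linear constraints, using complementary slackness from linear programming. Choose a rational $\beta\in(0,\frac12]$ with $\beta\|M^\top\|_\infty\le\frac14$, where the norm is the operator norm for the maximum norm. Put $k=2m+2$, and consider vectors $w=(1,x,p,y)$ in the box
$$\mathcal B=\{1\}\times[0,1]^m\times[0,2]^m\times[0,2m].$$
Let $\mathcal K\subseteq\mathcal B\times\mathcal B$ be the polytope of pairs $(w,w')$ satisfying
$$x'\ge Mx,\qquad p\le\mathbf 1+\beta M^\top p',\qquad y=\mathbf 1^\top x'+\beta y'.$$
Let $\mathcal B_0$ be the polytope of $w\in\mathcal B$ with $x=\xi_0$ and $y=p^\top M\xi_0$. A *run* is an infinite sequence $w_t=(1,x_t,p_t,y_t)$ with $w_0\in\mathcal B_0$ and $(w_t,w_{t+1})\in\mathcal K$ for all $t$.

**Lemma 16.** *Every run satisfies $x_t=\xi_t$ for all $t$. If the machine halts, then there is an eventually constant run with rational entries.*

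*Proof.* Consider any sequence with $(w_t,w_{t+1})\in\mathcal K$ for all $t$. Put $r_t=\mathbf 1+\beta M^\top p_{t+1}$, which lies in $[\frac12,\frac32]^m$, and
$$g_t=(r_t-p_t)^\top x_{t+1}+p_t^\top(x_{t+1}-Mx_t).$$
This is a sum of products of nonnegative numbers. With $\Delta_t=y_t-p_t^\top Mx_t$, expanding gives $g_t=\Delta_t-\beta\Delta_{t+1}$. Since $\Delta_t$ is bounded,
$$\Delta_0=\sum_{t\ge0}\beta^tg_t. \tag{6}$$

In a run we have $\Delta_0=0$, so all the products vanish. In each coordinate $i$, at least one of $(r_t-p_t)_i$ and $(p_t)_i$ is positive. Hence $(x_{t+1})_i$ equals $0$ or $(Mx_t)_i$. It is at least as large as both, so $x_{t+1}=(Mx_t)^+$.

Now suppose that $\xi_t=0$ for $t\ge N$. Put $x_t=\xi_t$ for all $t$, and put $p_t=0$ and $y_t=0$ for $t\ge N$. Working backwards from $N$, set $y_t=\mathbf 1^\top x_{t+1}+\beta y_{t+1}$. Set $(p_t)_i=(r_t)_i$ if $(Mx_t)_i>0$, and $(p_t)_i=0$ otherwise. All consecutive pairs lie in $\mathcal K$, and every $g_t$ is zero. By (6), $w_0\in\mathcal B_0$. ∎

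*Proof of Theorem 14.* Write $X^\circ=\{a:\langle w,a\rangle\ge0\text{ for all }w\in X\}$ for the dual cone of $X$. Let $K$ be the cone generated by $\mathcal K$, and put
$$S=K^\circ,\qquad F=\{(a,0):\langle w,a\rangle\le-1\text{ for all }w\in\mathcal B_0\}.$$
Both are computable rational polyhedra. We show that a suitable $I$ exists iff the machine halts.

Suppose that it halts. Take a rational run that is constant from index $N$ on, and let
$$I=\{(a,b):\langle w_t,a\rangle+\langle w_{t+1},b\rangle\ge0\text{ for }t=0,\dots,N\}.$$
Then $S\subseteq I$. If $(a,0)\in I$, then $\langle w_t,a\rangle\ge0$ for all $t$. This gives both $(0,a)\in I$ and $(a,0)\notin F$.

Conversely, suppose that $I$ exists. As $S$ is a cone, $0\in I$, and the recession cone of $I$ lies between $S$ and $I$. It also satisfies (5). So we may assume that $I$ is a polyhedral cone. Put
$$Y=\{a:(a,0)\in I\},\qquad J=Y^\circ.$$
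These are polyhedral cones, and $J^\circ=Y$.

First, $J$ meets $\mathcal B_0$. Otherwise, strict separation from the polytope $\mathcal B_0$ gives $a\in J^\circ=Y$ with $\langle w,a\rangle\le-1$ on $\mathcal B_0$. Then $(a,0)\in I\cap F$.

Second, $J$ is contained in the polyhedral cone $J'=\{w:(w,w')\in K\text{ for some }w'\in J\}$. Indeed, if $a\in(J')^\circ$, then
$$(a,0)\in\big(K\cap(\mathbb R^k\times J)\big)^\circ=S+(\{0\}\times Y)\subseteq I,$$
where the last inclusion uses (5). Hence $(J')^\circ\subseteq Y$, and taking duals gives $J\subseteq J'$.

Let $v_1,\dots,v_s$ generate $J$. By the second fact, there is a matrix $B\ge0$ with $(v_j,\sum_lB_{lj}v_l)\in K$ for all $j$. By the first, there is $c\ge0$ with $\sum_jc_jv_j\in\mathcal B_0$. Put
$$w_t=\sum_j(B^tc)_jv_j.$$
Then $(w_t,w_{t+1})\in K$ for all $t$. The two halves of any element of $K$ have the same first coordinate, so that coordinate is always $1$. Thus $(w_t)$ is a run.

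By Lemma 16, every coordinate of $\xi_t$ is an LRS. An LRS taking finitely many values is eventually periodic, since some block of consecutive values of any given length must recur. By Lemma 15, the machine halts. ∎

## 6 Discussion

For a linear loop, the existence of a safe convex polyhedral invariant is decidable without a guard and undecidable with one. The positive result makes no assumption on the dimension or the eigenvalues, and extends to a class of programs for which reachability is undecidable.

Two features of the proof may be useful elsewhere. The first is that a description by placeholders, similar to that of [2], becomes exact once the certificates themselves rule out oscillating dominant terms. The second is the notion of an approximable cone. It is preserved by intersection, projection and the analysis of a loop, and it yields a finite refutation whenever no certificate exists.

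Our procedure comes with no complexity bound, because the proof of Lemma 7 does not bound the stage at which a refutation appears. Theorem 13 also concerns closed polyhedra with real coefficients. We have not treated strict inequalities, the requirement that the coefficients be rational, or unguarded loops that do not commute.

## Appendix A. Simulating a Counter Machine

We prove Lemma 15. A transition $\delta$ of the machine goes from a state $q$ to a state $q'$ and acts on one counter $j$. It is an increment, a decrement (enabled if the counter is positive), or a zero test (enabled if the counter is zero). At most one transition is enabled in any configuration, and the machine halts when none is.

We first add two auxiliary counters. After each original transition, we insert a routine that increments the first of them, moves its contents to the second one unit at a time, and moves them back. Halting is unaffected. If the machine does not halt, the entry state of one of these routines is visited infinitely often, with unbounded gaps between visits. The indicator sequence of that state is then not eventually periodic.

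The vector $\xi_t$ consists of four blocks, numbered $0$ to $3$. Block 0 encodes a configuration: $s_q$ is $1$ for the current state and $0$ otherwise, and $a_j=2^{-c_j}$, where $c_j$ is the value of counter $j$. Write $h=\sum_qs_q$. Each block is computed from the preceding one, cyclically, as follows.

* **Block 1** holds copies of $s$ and $a$, and $z_j=(2a_j-h)^+$. Thus $z_j=1$ if $c_j=0$, and $z_j=0$ otherwise.
* **Block 2** holds copies of $a$ and $h$, and a value $e_\delta$ for each transition $\delta$ from $q$ on counter $j$. This value is $s_q$ for an increment, $(s_q-z_j)^+$ for a decrement, and $(s_q+z_j-h)^+$ for a zero test. Thus $e_\delta=1$ if $\delta$ is enabled, and $e_\delta=0$ otherwise.
* **Block 3** holds a copy of $e$, and $b_{\delta,j}=(\kappa_{\delta,j}a_j+2e_\delta-2h)^+$ for all $\delta$ and $j$. Here $\kappa_{\delta,j}$ is $\frac12$ if $\delta$ increments $j$, is $2$ if $\delta$ decrements $j$, and is $1$ otherwise. Thus $b_{\delta,j}=e_\delta\kappa_{\delta,j}a_j$.
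* **Block 0** receives $s_{q'}=\sum_{\delta\text{ into }q'}e_\delta$ and $a_j=\sum_\delta b_{\delta,j}$.

Every new value is the positive part of a rational linear form in the preceding block. This defines $M$. Let $\xi_0$ hold the initial configuration in block 0 and zeros elsewhere.

At time $t$, only block $t\bmod4$ can be nonzero. All entries lie in $[0,1]$, and every four steps simulate one transition. If no transition is enabled, then $e$ and $b$ vanish, and $\xi_t=0$ from then on. If the machine does not halt, the coordinate $s_q$ of block 0, for the entry state $q$ above, is $\{0,1\}$-valued and not eventually periodic. ∎
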